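\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,eucal}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{defn}[subsubsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\BA}{\mathbb{A}} \nc{\BC}{\mathbb{C}} \nc{\BD}{\mathbb{D}} \nc{\BF}{\mathbb{F}}
\nc{\BG}{\mathbb{G}} \nc{\BQ}{\mathbb{Q}} \nc{\BT}{\mathbb{T}} \nc{\BZ}{\mathbb{Z}}
\nc{\CA}{\mathcal{A}} \nc{\CB}{\mathcal{B}} \nc{\CM}{\mathcal{M}} \nc{\CO}{\mathcal{O}}
\nc{\CT}{\mathcal{T}} \nc{\CU}{\mathcal{U}} \nc{\CX}{\mathcal{X}} \nc{\CY}{\mathcal{Y}}
\nc{\CZ}{\mathcal{Z}} \nc{\bC}{\mathbf{C}}
\nc{\Dmod}{\on{D-mod}} \nc{\Vect}{\on{Vect}} \nc{\Hom}{\on{Hom}} \nc{\Maps}{\on{Maps}}
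\nc{\id}{\on{id}} \nc{\ev}{\on{ev}} \nc{\hol}{{\on{hol}}} \nc{\GdR}{\Gamma_{\on{dR}}}
\nc{\sotimes}{\overset{!}\otimes}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[D-modules on higher stacks]{Compact generation of D-modules on higher Artin stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drinfeld and Gaitsgory proved that D-modules on a $1$-stack of finite type with affine
stabilizers form a compactly generated category. We give necessary and sufficient conditions for
the same conclusion on an Artin $n$-stack of finite type. They hold for moduli of objects in DG categories,
and fail for a smooth $2$-stack of perfect complexes with trivialized determinant.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\ssec{The question}

\sssec{}
Let $\CY$ be an Artin stack of finite type over a field $k$ of characteristic $0$. Suppose first that $\CY$ is a
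$1$-stack with affine stabilizers. Drinfeld and Gaitsgory \cite[Theorem 8.1.1, Corollary 8.4.2]{DG} proved that
the DG category $\Dmod(\CY)$ is then generated by compact objects, that these objects are coherent,
and that Verdier duality preserves them. We ask for which Artin $n$-stacks these assertions remain true.

\medskip

The case to keep in mind is the moduli stack of complexes on a smooth projective variety, whose higher homotopy groups
are negative self-Ext groups. The method of \cite{DG} does not reach it. That method starts from the finiteness of the
quasi-coherent cohomological dimension, which already fails for $B^2\BG_a$.

\sssec{}
One would like compact generation to hold for every stack of finite type. We shall see that it does not.
To see where the obstruction comes from, let a root of unity act by scalars on the family of complexes
$[\CO\overset{t}\to\CO]$ over $\BA^1$. This automorphism is trivial for $t\ne0$, where the complex is acyclic, but not for $t=0$.
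Thus, in a higher stack, the identity can specialize to automorphisms of arbitrarily large prime order.
Compact generation is governed by the way in which this happens.

\ssec{Results for stacks with safe diagonal}

\sssec{}
Extending the terminology of \cite{DG}, we say that $\CY$ has \emph{safe diagonal} if, for all geometric points $y$ and
all $i\ge2$, the neutral component of the algebraic group $\pi_i(\CY,y)$ is unipotent. Nothing is assumed about
$\pi_1$. This class contains all $1$-stacks and all the special stacks of \cite{To}.

\medskip

For a prime $\ell$ set $\CY_\ell:=\underline{\Maps}(B(\BZ/\ell),\CY)$. The constant maps define
$$J_\ell:\CY\to\CY_\ell.$$
If the diagonal is safe and $\ell$ is large, $J_\ell$ is an open embedding (Lemma \ref{l:fixed}).
The following is a constructible counterpart of a notion from \cite{DG2}.

\begin{defn}\label{d:cotrunc}
Let $k=\BC$. An open embedding $j:\CU\to\CX$ is \emph{$\ell$-co-truncative} if for every morphism of schemes
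$f:S\to S'$ and every bounded constructible complex $F$ of $\BF_\ell$-sheaves on $\CU\times S$, the complex
$(\id\times f)_*(j\times\id)_!F$ has zero stalks outside $\CU\times S'$.
\end{defn}

\begin{thm}\label{t:main}
Let $\CY$ be an Artin $n$-stack of finite type over $\BC$ with safe diagonal.

\smallskip

\noindent{\em(a)} $\Dmod(\CY)$ is compactly generated if and only if $J_\ell$ is $\ell$-co-truncative for all
sufficiently large primes $\ell$. In this case it has a single compact generator, and all compact objects are coherent.

\smallskip

\noindent{\em(b)} $\Dmod(\CY)$ is compactly generated and Verdier duality preserves its compact objects if and only if
$J_\ell$ is also a closed embedding for all sufficiently large $\ell$.
\end{thm}

The properties in question are insensitive to the ground field (Sect.~\ref{sss:field}), so the theorem decides them over any $k$.

\begin{cor}\label{c:main}
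Let $k$ be any field of characteristic $0$.

\smallskip

\noindent{\em(a)} Let $\CM$ be the moduli stack of objects in a DG category of finite type \cite{TV}, e.g., the stack
of perfect complexes on a smooth proper variety. Then $\Dmod(\CY)$ is compactly generated for every quasi-compact locally closed
substack $\CY\subset\CM$.

\smallskip

\noindent{\em(b)} Let $\CY$ classify perfect complexes with trivialized determinant, each of whose fibers is either acyclic
or has the cohomology of $k\oplus k[1]$. Then $\CY$ is a smooth $2$-stack of finite type with affine homotopy groups,
and $\Dmod(\CY)$ is neither compactly generated nor dualizable.

\smallskip

\noindent{\em(c)} For every $1$-stack of finite type, with arbitrary stabilizers, $\Dmod(\CY)$ is compactly generated and
Verdier duality preserves its compact objects.
\end{cor}

\ssec{Results for arbitrary stacks}

Theorem \ref{t:main} is deduced from two results that assume nothing about the homotopy groups.

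\begin{thm}\label{t:cat}
For an Artin $n$-stack $\CY$ of finite type over $k$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Dmod(\CY)$ has a single compact generator;
\item[(ii)] $\Dmod(\CY)$ is compactly generated;
\item[(iii)] $\Dmod(\CY)$ is dualizable;
\item[(iv)] for some $d$, all products of objects of $\Dmod(\CY)^{\le0}$ lie in $\Dmod(\CY)^{\le d}$.
\end{enumerate}
\end{thm}

\sssec{}\label{sss:notation}
Fix a smooth affine atlas $h:V\to\CY$, with graph $\delta=(h,\id):V\to\CY\times V$. We write
$h_1$ for $h\times\id_\CT$, where $\CT$ is any stack, and $h_2$ for $\id_\CY\times h$.

\medskip

Call $\CY$ \emph{moderate} if $(\Delta_\CY)_*\omega_\CY$ is cohomologically bounded. Stacks with safe
diagonal are moderate. For moderate $\CY$,
$$\Psi:=h_{2*}\,\delta_!\,k_V\in\Dmod(\CY\times\CY)$$
is a bounded holonomic complex. Call a bounded holonomic complex on $\CY\times\CT$ \emph{relatively compact}
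if it lies in the thick subcategory generated by the objects $h_{1!}L$, with $L$ bounded holonomic on $V\times\CT$.

\begin{thm}\label{t:hol}
Let $\CY$ be an Artin $n$-stack of finite type over $k$. Then $\Dmod(\CY)$ is generated by coherent compact objects
if and only if $\CY$ is moderate and $\Psi$ is relatively compact.
\end{thm}

So generation by coherent compact objects, a property of all D-modules, is decided by one constructible
complex. For stacks that are not moderate, such as $B^2\BG_m$, non-coherent compact generators may still exist.
There we have only the criterion of Theorem \ref{t:cat}, and not a geometric one.

\ssec{Relation to earlier work}

\sssec{}
Counterexamples to compact generation were known for $1$-stacks that are not quasi-compact \cite{DG2,Ka}.
For quasi-coherent and ind-coherent sheaves on $1$-stacks, Stefanich \cite{St} relates dualizability, compact generation and
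boundedness of products. We take from him the idea of combining Efimov's theorem on extensions \cite{Ef} with Noetherian induction.

\sssec{}
Functors given by kernels are studied in \cite{Ga}. Related questions for $\ell$-adic sheaves on $1$-stacks
are considered in \cite[Appendix F]{AGKRRV} and \cite{GRV}. Our nilpotence arguments are modeled on Mathew's descendability
\cite{Ma}, and the use of supports on Quillen \cite{Qu}. Proposition \ref{p:Smith} extends Treumann's Smith theory \cite{Tr}
from varieties to the higher stacks that we need; see also \cite{KR}.

\ssec{Contents of the paper}

Sect.~\ref{s:recoll} collects background. In Sect.~\ref{s:cat} we construct candidates $P_g$ for generators,
one for each stratum, and prove Theorem \ref{t:cat}. In Sect.~\ref{s:hol} we prove Theorem \ref{t:hol}; the point is that the kernel dual to
$\Psi$ controls the projective dimension of the $P_g$. Sect.~\ref{s:Smith} develops Smith theory, and in
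Sect.~\ref{s:geom} we apply it to $\Psi$ modulo $\ell$ to prove Theorem \ref{t:main}. Corollary \ref{c:main} is proved in Sect.~\ref{s:ex}.

\ssec{Conventions, notation and terminology}

From now on a \emph{stack} is an Artin $n$-stack, for some $n$, of finite type. This means that it is locally of finite type, and that it
and its iterated diagonals are quasi-compact. D-modules do not see derived structures, so stacks and fiber products
are taken to be classical. Schemes are separated and of finite type.

\medskip

DG categories are cocomplete, as in \cite{DG}, and $\Maps$ denotes the mapping complex. We write $\langle\dots\rangle$ for
the thick subcategory generated by a collection of objects, $\BD$ for Verdier duality, $k_\CX$ for $\BD\omega_\CX$,
and $f_*$ for the de Rham direct image.

\section{Recollections: D-modules on Artin stacks}\label{s:recoll}

\ssec{Gerbes}\label{ss:gerbes}

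We use the following facts from \cite[Sect. 2]{To}.

\sssec{}
Every stack is $m$-geometric for some $m\ge-1$. The $(-1)$-geometric stacks are the affine schemes.
For $m\ge0$, a fiber product of affine schemes over an $m$-geometric stack is $(m-1)$-geometric.

\sssec{}
A stack $\CU$ is a \emph{gerbe} if the sheaf $X=\pi_0(\CU)$ is an algebraic space and $\varphi:\CU\to X$ is flat.
Every stack has a finite stratification by reduced gerbes, along which the sheaves $\pi_i$, $i\ge1$, are flat group spaces of finite type.
In particular, the $\pi_i(\CY,y)$ are algebraic groups with a bounded number of components.

\medskip

Open substacks of a gerbe come from $X$. After shrinking a reduced gerbe we may, and always will, assume that
$X$ is a smooth connected affine scheme and that $\varphi$ is smooth.

\ssec{The formalism}\label{ss:formalism}

\sssec{}
For $1$-stacks the next three facts are in \cite[Sects. 6, 7]{DG}. For $n$-stacks one replaces the \v Cech nerve of an atlas by
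a smooth hypercover by affine schemes. The proofs are unchanged, since each cohomology object of a uniformly bounded below
totalization involves only finitely many terms.

\smallskip

\noindent(1) $\Dmod(\CX)$ has a left-complete t-structure compatible with filtered colimits. The functors $f^!$ and $\sotimes$ have finite amplitude.

\smallskip

\noindent(2) For every morphism $f$ there is a functor $f_*$ on the bounded below categories $\Dmod(-)^+$. It is left t-exact up to a shift and commutes with
uniformly bounded below filtered colimits. It satisfies transitivity, base change for $!$-pullbacks, and the projection formula for $\sotimes$.
For $f$ smooth it is right adjoint to $f^*$, a shift of $f^!$, and $f_*f^*$ is left t-exact.
For $f$ schematic no boundedness is needed, and $f_*$ has finite amplitude.

\smallskip

\noindent(3) For $M$ coherent (in particular, bounded), $\Maps(M,W)\simeq\GdR(\CX,\BD M\sotimes W)$. Hence $\Maps(M,-)$
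commutes with uniformly bounded below filtered colimits.

\smallskip

By the argument of \cite[Proposition 15.4]{LM}, every object of the heart is the union of its coherent subobjects.

\sssec{}
The functor $f_*$ preserves complexes with holonomic cohomology. On bounded above complexes of this kind set $f_!:=\BD f_*\BD$.
For $N$ bounded holonomic and \emph{any} $W$ we have
\begin{equation}\label{e:adj}
\Maps(f_!N,W)\simeq\Maps(N,f^!W).
\end{equation}
Indeed, for $W$ bounded below both sides are $\GdR(f_*\BD N\sotimes W)$, and the general case follows by left-completeness.
So $f_!N$ is compact if the source of $f$ is a scheme.

\medskip

For $k=\BC$, constructible complexes in the classical topology, with coefficients in a field or in $\BZ[1/e]$, are defined by the same
descent. They have the same formalism as holonomic complexes, and the Riemann--Hilbert correspondence is compatible with it.

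\medskip

The complex $f_!\omega$ may be unbounded, so the next lemma needs a proof. For $1$-stacks, compare \cite{Su}.

\begin{lem}\label{l:lisse}
Let $f:\CA\to\CB$ be a morphism with $\CB$ smooth. Then all the cohomology objects of $f_!\omega_\CA$ are lisse on one dense open substack of $\CB$.
\end{lem}

\begin{proof}
We may assume that $k=\BC$ and that $\CB$ is a scheme, and argue with sheaves. Call a bounded above constructible complex
\emph{stratifiable} if all its cohomology sheaves are locally constant along a single finite stratification.
We show that $f_!$ preserves this property. If $\CA$ is a scheme, this follows from excision and the fact that a morphism of varieties is generically
a topological fiber bundle \cite[Corollaire 5.1]{Ve}.

Let $\CA$ be $m$-geometric, and use induction on $m$. By excision and the case of schemes, we may assume that $f$ is a gerbe
$\varphi:\CA\to X$ and that our complex $K$ has locally constant cohomology. We may shrink $X$ and pass to an \'etale cover, so
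that $\varphi$ has a smooth section $\sigma$. Let $p:X\times_\CA X\to X$ be the projection. By induction, after shrinking $X$,
the complex $H=p_!p^!\BC$ has locally constant cohomology. By descent along $\sigma$, the complex
$\varphi_!K$ is the realization of a simplicial object with terms $H^{\otimes r}\otimes\sigma^!K$. Hence it too has locally constant cohomology.
\end{proof}

\ssec{Two devices from homological algebra}

\sssec{Projective dimension}\label{sss:pd}
An object $P\in\Dmod(\CX)$ has \emph{finite projective dimension} if, for some $d$, we have $\Hom(P,W[m])=0$ for all $m>d$ and
$W\in\Dmod(\CX)^{\le0}$. Such objects form a thick subcategory. By left-completeness it suffices to test on $W$ in the heart,
and a coherent object of finite projective dimension is compact; see the arguments of \cite[Sect. 2.1]{DG}.
Conversely, a compact object has finite projective dimension, because $\bigoplus_{m\ge0} W_m[m]\simeq\prod_{m\ge0} W_m[m]$ for $W_m$ in the heart.

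\sssec{Composites}\label{sss:ghost}
Let $F'\to F\to F''$ be an exact triangle of exact functors. If $F''(a)=0$ and $F'(b)=0$, then $F(b\circ a)=0$.
Suppose now that $F$ lies in the thick subcategory generated by functors that annihilate some class of morphisms.
It follows that, for some $r$, the functor $F$ annihilates every composite of $r$ morphisms from this class.

\section{Dualizability and compact generation}\label{s:cat}

\ssec{Generators along a stratum}

Let $S$ be a smooth connected affine scheme, and let $D_S\in\Dmod(S)$ be the free module of rank one. For $g:S\to\CY$ set
\begin{equation}\label{e:Pg}
P_g:=(\on{pr}_\CY)_*\bigl((g,\id)_!\,\omega_S\sotimes\on{pr}_S^!D_S\bigr)\in\Dmod(\CY).
\end{equation}
This is a substitute for $g_!D_S$, which need not exist.

\begin{lem}\label{l:stratum}
Let $\CZ\subset\CY$ be a non-empty reduced closed substack. There are a non-empty open $\CU\subset\CZ$ and a map
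$g:S\to\CU$ that lifts to $V$, such that $P_g$ is supported on $\CZ$ and the functor $\Maps(P_g|_\CU,-)$ on $\Dmod(\CU)$ is continuous,
conservative and t-exact up to a shift.
\end{lem}

\begin{proof}
Take $\CU$ to be a gerbe over $X$. The map $V\times_\CY\CU\to X$ is smooth and surjective. After shrinking $X$, it has a section over
a connected finite \'etale cover $S\to X$. This defines a surjection $g:S\to\CU$, and $P_g$ is supported on $\CZ$ by construction.

Let $\pi$ and $q$ be the projections of $\CU\times_XS$ to $\CU$ and $S$, and let $\sigma$ be the section of $q$ given by $g$.
Shrinking $X$ again, we may assume that $g$ is smooth and, by Lemma \ref{l:lisse}, that $L:=\sigma_!\omega_S$ has lisse cohomology.
Since $\CU\times_XS$ is closed in $\CU\times S$,
$$P_g|_\CU\simeq\pi_*(L\sotimes N),\qquad N:=q^!D_S.$$

In the rest of the proof we suppress fixed shifts. The object $N$ is coherent because $q$ is smooth. For $L'$ bounded and lisse,
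$\BD(L'\sotimes N)\simeq\BD L'\sotimes\BD N$, and hence $\Maps(L'\sotimes N,-)\simeq\Maps(L',\BD N\sotimes-)$.
By truncation and left-completeness the same holds for $L$. As $\pi$ is finite, \eqref{e:adj} gives
$$\Maps(P_g|_\CU,W)\simeq\Maps(L,\BD N\sotimes\pi^!W)\simeq\GdR(S,\BD D_S\sotimes g^!W)\simeq\Maps(D_S,g^!W).$$
The last functor has the required properties because $g$ is smooth and surjective.
\end{proof}

\ssec{Proof of Theorem \ref{t:cat}}

\sssec{}
We use two theorems of Efimov \cite[Sects. 2.7 and 6]{Ef}.

\smallskip

\noindent(E1) A DG category $\bC$ is dualizable if and only if, for every family of filtered diagrams $W_a:I_a\to\bC$, the following map is an isomorphism:
\begin{equation}\label{e:AB6}
\colim_{(i_a)\in\prod I_a}\ \prod_aW_a(i_a)\to\prod_a\colim_{i\in I_a}W_a(i).
\end{equation}

\noindent(E2) Let $\bC'\to\bC\to\bC''$ be a short exact sequence of DG categories in which both functors have continuous right adjoints.
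If $\bC$ is dualizable and $\bC'$, $\bC''$ are compactly generated, then $\bC$ is compactly generated.

\sssec{}\label{sss:v}
We add one more condition to the list in the theorem:

\smallskip

\noindent(v) For every non-empty closed $\CZ\subset\CY$ there are a non-empty open $\CU\subset\CZ$ and an object $P\in\Dmod(\CZ)$ of finite
projective dimension, such that $\Maps(P|_\CU,W)\in\Vect^{\le0}$ implies $W\in\Dmod(\CU)^{\le0}$.

\smallskip

The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) hold for any DG category. Below, $j:\CU\to\CZ$ is an open embedding and $i:\CZ'\to\CZ$ is its complement.

\sssec{(iii) implies (i) and (v)}
For $\CZ\subset\CY$ closed, $\Dmod(\CZ)$ is a retract of $\Dmod(\CY)$, hence dualizable. We show by Noetherian induction that it has a single compact generator.
Take $\CU$ and $g$ as in Lemma \ref{l:stratum}. Then $P_g|_\CU$ is a compact generator of $\Dmod(\CU)$. Applying (E2) to
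$$\Dmod(\CZ')\overset{i_*}\longrightarrow\Dmod(\CZ)\overset{j^*}\longrightarrow\Dmod(\CU),$$
we see that $\Dmod(\CZ)$ is compactly generated. By the Thomason--Neeman localization theorem \cite{Ne},
$(P_g\oplus P_g[1])|_\CU$ extends to a compact object $P$ on $\CZ$. The sum of $P$ and a compact generator of $\Dmod(\CZ')$
generates $\Dmod(\CZ)$. A shift of $P$ satisfies (v).

\sssec{(v) implies (iv)}
We prove (iv) for each closed $\CZ$ by Noetherian induction. Let $\CU$ and $P$ be as in (v), and let $W=\prod W_a$ with $W_a\in\Dmod(\CZ)^{\le0}$.
All the bounds that follow are independent of the family.

The object $i^!W\simeq\prod i^!W_a$ is bounded above by induction. Hence $\Maps(P,i_*i^!W)$ is bounded above, and so is
$\Maps(P,W)\simeq\prod\Maps(P,W_a)$. The triangle $i_*i^!W\to W\to j_*j^*W$ now bounds $\Maps(P|_\CU,j^*W)$.
This bounds $j^*W$, and the same triangle bounds $W$.

\sssec{(iv) implies (iii)}
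By (iv), the $0$-th cohomology of either side of \eqref{e:AB6} is unchanged if we apply $\tau^{\ge-d-1}$ to all the $W_a(i)$.
So we may assume that these objects are uniformly bounded below. For $M$ coherent, $\Maps(M,-)$ then commutes with all the products and colimits
in \eqref{e:AB6}. These functors are jointly conservative on $\Dmod(\CY)^+$, and \eqref{e:AB6} is an isomorphism in $\Vect$. Now apply (E1). \qed

\section{Proof of Theorem \ref{t:hol}}\label{s:hol}

\ssec{Moderate stacks}

\sssec{}\label{sss:moderate}
Set $Q:=\delta_*\omega_V\simeq h_2^!\Delta_*\omega_\CY$. Thus $\CY$ is moderate if and only if $Q$ is bounded. Assume that this is so. The projection formula gives
\begin{equation}\label{e:h via Q}
h_*N\simeq(\on{pr}_\CY)_*(Q\sotimes\on{pr}_V^!N),
\end{equation}
and similarly for $h_1$ and $h_2$. As $\on{pr}_\CY$ is schematic, the functors $h_*$, $h_{1*}$, $h_{2*}$ have finite amplitude.
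In particular, they and their Verdier conjugates preserve bounded holonomic complexes.

As in \cite[Sect. 2.1]{DG}, finite amplitude implies that the right adjoint of $h^*$ is continuous on all of $\Dmod(V)$. So $h^*$
preserves compactness, and \emph{compact objects of $\Dmod(\CY)$ are coherent}.

\sssec{The first tower}\label{sss:tower1}
For bounded $W\in\Dmod(\CY)$ set $W_0=W$, and let $W_{r+1}$ be the fiber of $W_r\to h_*h^*W_r$.
The latter map becomes a split injection after applying $h^*$. Hence:

\begin{itemize}
\item $h^!$ annihilates each map $W_{r+1}\to W_r$;
\item if $W\in\Dmod(\CY)^{\ge0}$, then $W_r\in\Dmod(\CY)^{\ge r}$;
\item the cone of $W_r\to W$ is an iterated extension of the $h_*h^*W_a$, $a<r$.
\end{itemize}

Each functor $W\mapsto W_r$ has finite amplitude.

\sssec{The second tower}\label{sss:tower2}
Dually, for $K$ bounded holonomic on $\CY\times\CT$, set $K^{(0)}=K$ and let $K^{(r+1)}$ be the cone of $h_{1!}h_1^!K^{(r)}\to K^{(r)}$.
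The maps $K^{(r)}\to K^{(r+1)}$ are annihilated by $h_1^!$, the fiber of $K\to K^{(r)}$ is relatively compact, and
$K^{(r)}$ becomes arbitrarily connective as $r$ grows. Applying Sect.~\ref{sss:ghost} to $\Maps(K,-)$, we obtain:
\begin{equation}\label{e:rel comp}
K\text{ is relatively compact}\iff K\to K^{(r)}\text{ is zero for some }r.
\end{equation}
If $\CT$ is a scheme, it follows from \eqref{e:adj} and Sect.~\ref{sss:pd} that $K$ is relatively compact if and only if it is compact.

\ssec{The conditions are sufficient}

\sssec{}
For bounded below $R\in\Dmod(\CY\times\CY')$ and $M\in\Dmod(\CY\times\CT)$ set
$$R\star M:=(\on{pr}_{23})_*(\on{pr}_{12}^!R\sotimes\on{pr}_{13}^!M)\in\Dmod(\CY'\times\CT).$$
The kernel $\Delta_*\omega_\CY$ gives the identity functor. Consider
$$\Phi:=\BD\Psi\simeq h_{2!}h_2^!\Delta_*\omega_\CY.$$
The counit $\Phi\to\Delta_*\omega_\CY$ defines a natural transformation $\epsilon_M:\Phi\star M\to M$.

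\begin{lem}\label{l:section}
The map $\epsilon_M$ has a section if $M=h_{1!}L$ with $L$ bounded holonomic. The existence of a section is preserved by tensoring $M$ with
the pullback of a bounded object on $\CT$, and by direct image in the variable $\CT$.
\end{lem}

\begin{proof}
The counit becomes a split surjection after applying $h_2^!$. By base change, $h_1^!(R\star M)\simeq(h_2^!R)\star M$, functorially in $R$.
So $h_1^!(\epsilon_M)$ is a split surjection for every $M$. For $M=h_{1!}L$, the unit $L\to h_1^!M$ therefore lifts to $h_1^!(\Phi\star M)$.
By adjunction this lift is a section of $\epsilon_M$. The second assertion holds because both operations commute with $R\star-$, functorially in $R$.
\end{proof}

\sssec{}
Assume that $\CY$ is moderate and $\Psi$ is relatively compact. We will show that each object $P=P_g$ of Lemma \ref{l:stratum} has finite projective dimension.
Then condition (v) of Sect.~\ref{sss:v} holds. So $\Dmod(\CY)$ is compactly generated, and its compact objects are coherent by Sect.~\ref{sss:moderate}.

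\medskip

Since $g$ lifts to $V$, the complex $(g,\id)_!\omega_S$ has the form $h_{1!}L$. By \eqref{e:Pg} and Lemma \ref{l:section}, $P$ is bounded and $\epsilon_P$ has a section.

By assumption $\Phi\in\langle h_{1*}L\rangle$, and $(h_{1*}L)\star M\simeq L\star h^!M$. By Sect.~\ref{sss:ghost} there is an $r$ such that
$\Phi\star-$ annihilates the map $W_r\to W$ of Sect.~\ref{sss:tower1} for all $W$.

Let $W$ be in the heart. The category $\Dmod(V)$ has finite cohomological dimension, so there is a $d$, independent of $W$, such that
$$\Hom(P,h_*h^*W_a[m])=\Hom(h^*P,h^*W_a[m])=0\quad\text{for }a<r,\ m>d.$$
For $m>d$ every map $\alpha:P\to W[m]$ therefore factors through $W_r[m]$. Hence $\Phi\star\alpha=0$, and
$$\alpha\circ\epsilon_P=\epsilon_{W[m]}\circ(\Phi\star\alpha)=0.$$
As $\epsilon_P$ has a section, $\alpha=0$. \qed

\ssec{The conditions are necessary}

\sssec{}\label{sss:Kunneth}
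Assume that $\Dmod(\CY)$ is generated by coherent compact objects. It is then dualizable, so
$\Dmod(\CY\times\CT)\simeq\Dmod(\CY)\otimes\Dmod(\CT)$ for every $\CT$, by the proof of \cite[Corollary 8.3.4]{DG}.
The compact objects on $\CY\times V$ thus form the subcategory $\langle P\boxtimes N\rangle$, with $P$ and $N$ compact, and they are coherent.
One of them is $\delta_!k_V=\BD Q$. Hence $\CY$ is moderate, and
\begin{equation}\label{e:Psi thick}
\Psi\in\langle P\boxtimes h_*N\rangle.
\end{equation}

The next lemma is an analog of a part of \cite[Theorem 10.2.9]{DG}.

\begin{lem}\label{l:dual}
If $P\in\Dmod(\CY)$ is compact, then $\BD P\in\langle h_*N\rangle$, where $N$ runs over the bounded objects of $\Dmod(V)$.
\end{lem}

\begin{proof}
Since $P$ has finite projective dimension and $\BD$ has finite amplitude, there is a $d$ such that
$\Maps(M,\BD P)\simeq\Maps(P,\BD M)$ lies in $\Vect^{\le d}$ for all coherent $M$ in the heart.
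An arbitrary $M$ in the heart has a continuous well-ordered filtration with coherent quotients, so the same bound holds for it by transfinite induction.
For $W=\BD P$ and $r\gg0$, the object $W_r$ is bounded and lies in degrees $>d$. So $W_r\to W$ is zero, and $W$ is a direct summand of the cone of this map.
\end{proof}

\sssec{}
By the lemma, the functor $\Maps(P,-)\simeq\GdR(\CY,\BD P\sotimes-)$ lies in the thick subcategory generated by the continuous functors
$$\GdR(\CY,h_*N\sotimes-)\simeq\GdR(V,N\sotimes h^!(-)).$$
(This isomorphism extends from $\Dmod(\CY)^+$ by left-completeness.) Tensoring with the identity of $\Dmod(\CY)$, we find that the right adjoint of
$$P\boxtimes-:\Dmod(\CY)\to\Dmod(\CY\times\CY)$$
lies in the thick subcategory generated by functors that factor through $h_1^!$. By \eqref{e:Psi thick}, the same is true of $\Maps(\Psi,-)$.
By Sect.~\ref{sss:ghost}, the map $\Psi\to\Psi^{(r)}$ vanishes for some $r$. So $\Psi$ is relatively compact, and Theorem \ref{t:hol} is proved. \qed

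\ssec{Complements}

\begin{prop}\label{p:Verdier}
Suppose that $\CY$ satisfies the conditions of Theorem \ref{t:hol}. Then $\BD$ preserves the compact objects of $\Dmod(\CY)$ if and only if $Q$ is relatively compact.
\end{prop}

\begin{proof}
If $\BD$ preserves compactness on $\CY$, then it does so on $\CY\times V$ by Sect.~\ref{sss:Kunneth}, and $Q=\BD\delta_!k_V$ is compact.
Conversely, let $Q$ be compact, so that $Q\in\langle P\boxtimes N'\rangle$. By \eqref{e:h via Q}, for bounded $N$ we have
$h_*N\in\langle P\otimes E\rangle$, with $P$ compact and $E\in\Vect$ bounded. So $h_*N$ has finite projective dimension.
By Lemma \ref{l:dual}, so does the dual of any compact object. Being coherent, this dual is compact.
\end{proof}

\sssec{Change of the ground field}\label{sss:field}
The holonomic operations, and $\Hom$ between coherent objects, commute with extension of scalars. So moderateness and condition \eqref{e:rel comp}
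are unaffected by it. Every stack has a model over a finitely generated subfield of $k$, which embeds into $\BC$.
Hence the conditions of Theorem \ref{t:hol} and Proposition \ref{p:Verdier} may be checked over $\BC$.

\section{Smith theory on stacks}\label{s:Smith}

From now on $k=\BC$, and a \emph{sheaf} is a bounded constructible complex with coefficients in a ring $\Lambda$, which is a field or $\BZ[1/e]$.

\ssec{Residual gerbes}

\sssec{}\label{sss:safe}
Call an algebraic group \emph{$\Lambda$-acyclic} if its neutral component is unipotent and its number of components is invertible in $\Lambda$.
This property passes to closed subgroups. Call a stack \emph{$\Lambda$-safe} if all its groups $\pi_i$, $i\ge1$, are $\Lambda$-acyclic,
and a morphism $\Lambda$-safe if its fibers are.

\medskip

For $x\in\CX(\BC)$ let $\CX_x$ be the residual gerbe, i.e., the reduced locally closed substack whose only point is $x$.
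Suppose that $\pi_i(\CX,x)$ is $\Lambda$-acyclic for $i\ge2$. The Postnikov tower then shows that sheaves on $\CX_x$ are the same
as sheaves on $B\pi_1(\CX,x)$, i.e., locally constant complexes on the classifying space of this Lie group.
If $\pi_1(\CX,x)$ is also $\Lambda$-acyclic, local systems on $\CX_x$ have no higher homology.

It follows that $f_!$ preserves boundedness for a $\Lambda$-safe morphism $f$: pass to an atlas of the target,
stratify the source by gerbes and use base change. By duality, so does $f_*$.

\sssec{}
Let $\Lambda$ be a field and $\theta:\Lambda_\CX\to E$ a map of sheaves. We say that $\theta$ is \emph{nilpotent on} a sheaf $K$ if
$\id_K\otimes\theta^{\otimes r}=0$ for some $r$. As in Sect.~\ref{sss:ghost}, such $K$ form a thick subcategory.

\begin{lem}\label{l:nilp}
If $\theta$ is nilpotent on $K|_{\CX_x}$ for every $x\in\CX(\BC)$, then it is nilpotent on $K$.
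\end{lem}

\begin{proof}
By excision, the projection formula and Noetherian induction, we may replace $\CX$ by any non-empty open substack.
So let $\varphi:\CX\to X$ be a gerbe on which $K$ and $E$ are locally constant. View $\id_K\otimes\theta^{\otimes r}$ as a map
$$s_r:\Lambda_\CX\to H_r:=K^\vee\otimes K\otimes E^{\otimes r}.$$
Over a dense Zariski open $X_r\subset X$, the sheaf $R^0\varphi_*H_r$ is locally constant and its formation commutes with base change.
Since $\BC$ is uncountable, there is a point $x\in\bigcap_rX_r(\BC)$. By hypothesis some $s_r$ vanishes on the fiber over $x$.

Replace $X$ by $X_r$. Then $s_r$ gives the zero section of $R^0\varphi_*H_r$, so the adjoint map $\Lambda_X\to\varphi_*H_r$ factors through
$F:=\tau^{<0}\varphi_*H_r$. Hence $s_r^{\otimes m}$ factors through the pullback of a map $\Lambda_X\to F^{\otimes m}$, which is zero for $m>2\dim X$.
Finally, $s_{rm}$ is the image of $s_r^{\otimes m}$ under the composition map $H_r^{\otimes m}\to H_{rm}$.
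\end{proof}

\ssec{Fixed points}

Fix a prime $\ell$. For the rest of this section $C=\BZ/\ell$ and $\Lambda=\BF_\ell$. If $C$ acts on a stack $\CA$, let $\CA^C$ denote the homotopy fixed points.
As $\CA$ is truncated, $\CA^C$ is a finite limit of powers of $\CA$, hence a stack. For the trivial action $\CA^C=\CA_\ell$.

\begin{lem}\label{l:fixed}
\hfill

\smallskip

\noindent{\em(a)} There is an equivariant map $W\to\CA$ from an affine scheme, such that both it and $W^C\to\CA^C$ are smooth and surjective.
We call it a \emph{good atlas}.

\smallskip

\noindent{\em(b)} If $\CA\to\CB$ is equivariant and smooth, then $\CA^C\to\CB^C$ is smooth.

\smallskip

\noindent{\em(c)} Suppose that all the groups $\pi_i(\CA,a)$, $i\ge2$, are $\Lambda$-acyclic. Then $\pi_i(\CA^C,a)=\pi_i(\CA,a)^C$ for $i\ge1$.
If the action is trivial, the points of $\CA^C$ over $a$ are the homomorphisms $C\to\pi_1(\CA,a)$, and $J_\ell$ is an
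open embedding onto the locus of trivial homomorphisms.
\end{lem}

\begin{proof}
(a) Let $\CA$ be $m$-geometric with $m\ge0$, and let $S\to\CA$ be an affine atlas. Let $\CA_1$ be the fiber product over $\CA$ of the $\ell$ translates
of $S\to\CA$, with $C$ permuting the factors. It is $(m-1)$-geometric, and $\CA_1^C=\CA^C\times_\CA S$. So $\CA_1\to\CA$ and $\CA_1^C\to\CA^C$
are smooth and surjective. Now iterate.

(b) Good atlases $W\to\CB$ and $W'\to\CA\times_\CB W$ reduce the claim to affine schemes. There it is standard, $C$ being linearly reductive.

(c) For $i\ge2$ the group of $\BC$-points of $\pi_i(\CA,a)$ is uniquely $\ell$-divisible, so $C$ has no higher cohomology with coefficients in it.
Obstruction theory gives the formula for $\pi_i$. For the trivial action it identifies the fiber of $\CA^C(\BC)\to\CA(\BC)$ with the set
$\Hom(C,\pi_1(\CA,a))$. So the section $J_\ell$ is fully faithful on $\BC$-points. It is smooth by (b), applied to an atlas with the trivial action.
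Hence it is an open embedding.
\end{proof}

\ssec{The localization theorem}

\sssec{}\label{sss:negl}
Let $u\in H^2(C,\Lambda)$ be a generator. A sheaf on $BC$ is a perfect complex of $\Lambda[C]$-modules if and only if $u$ acts
on it nilpotently, and if and only if its cohomology over $BC$ is bounded. A complex with the trivial action is perfect only if it is zero.
Call a sheaf on $\CX\times BC$ \emph{negligible} if its restriction to $x\times BC$ is perfect for all $x\in\CX(\BC)$.

\medskip

Write $\iota_\CA:\CA^C\times BC\to\CA/C$ for the tautological map. For an equivariant $f:\CA\to\CB$ and a sheaf $K$ on $\CA/C$ we have a base change map
$$\beta_f(K):\iota_\CB^*f_*K\to f^C_*\iota_\CA^*K.$$

\begin{prop}\label{p:Smith}
Let $f$ be $\Lambda$-safe. Then $f_*^C$ preserves negligible sheaves, and the cone of $\beta_f(K)$ is negligible.
\end{prop}

\begin{proof}
By smooth base change along a good atlas of $\CB$, we may assume that $\CB$ is an affine scheme. Then $\CA$ is $\Lambda$-safe, and so is $\CA^C$ by Lemma \ref{l:fixed}(c).

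\medskip

\noindent{\it Step 1.} The fundamental group of a residual gerbe of $\CA/C$ is an extension of a subgroup $H\subset C$ by a $\Lambda$-acyclic group.
This extension splits, and $BH$ maps to the gerbe. Pullback to $BH$ is faithful, because $H$ is a Sylow $\ell$-subgroup of the group of components.

The same applies to $\CA^C\times BC$. By Lemma \ref{l:nilp}, $u$ therefore acts nilpotently on every negligible sheaf there, and hence on its direct image.
This proves the first assertion.

\medskip

\noindent{\it Step 2.} Suppose that $\CA$ is an affine scheme. Then $\iota_\CA$ and $\iota_\CB$ are closed embeddings, and $\beta_f(K)$ is obtained by applying $\iota_\CB^*f_*$ to
$K\to\iota_{\CA*}\iota_\CA^*K$. The fiber of this map is extended by zero from the scheme $(\CA-\CA^C)/C$, on which $u$ is nilpotent.
So the cone of $\beta_f(K)$ is negligible.

\medskip

\noindent{\it Step 3.} Let $\CA$ be $m$-geometric, and use induction on $m$. Let $g:W\to\CA$ be a good atlas.
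The proposition holds for $g$, since $W\times_\CA W$ is $(m-1)$-geometric and $\Lambda$-safe. It holds for $f\circ g$ by Step 2. From
$$\beta_{f\circ g}(L)=f_*^C(\beta_g(L))\circ\beta_f(g_*L)$$
and Step 1, it holds for $f$ and $K=g_*L$.

It remains to show that every sheaf on $\CA/C$ lies in $\langle g_*L\rangle$, or dually in $\langle g_!L\rangle$.
For this it suffices that $\theta:\Lambda\to\on{Cone}(g_!g^!\Lambda\to\Lambda)$ be nilpotent. We have $g^*\theta=0$. As the atlas is good,
each map $BH\to\CA/C$ of Step 1 lifts to $W/C$. So $\theta$ vanishes on all residual gerbes, and Lemma \ref{l:nilp} applies.
\end{proof}

\section{Geometric criteria for compact generation}\label{s:geom}

In this section we prove Theorem \ref{t:main}. Let $\CY$ have safe diagonal.

\ssec{Reduction modulo $\ell$}

\sssec{}
Choose $e$ such that all the groups $\pi_i(\CY,y)$, $i\ge2$, are $\BZ[1/e]$-acyclic. We consider only primes $\ell\nmid e$.
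The maps $h$ and $\delta$ are $\BZ[1/e]$-safe. By Sect.~\ref{sss:safe}, $\CY$ is moderate, and $Q$, $\Psi$ and the tower of Sect.~\ref{sss:tower2}
are defined for sheaves over $\BZ[1/e]$, compatibly with change of coefficients. Set
$$\theta:\Lambda_\CY\to\on{Cone}(h_!h^!\Lambda_\CY\to\Lambda_\CY).$$
By the projection formula, the map $K\to K^{(r)}$ is $\id_K\otimes\on{pr}_\CY^*\theta^{\otimes r}$.

\medskip

Call an $\BF_\ell$-sheaf on $\CY\times\CT$ \emph{free} if its pullback is perfect along every map $BC\to\CY\times\CT$ whose first
component is a point of $\CY_\ell-\CY$.

\begin{lem}\label{l:free}
Every $\BF_\ell$-sheaf in $\langle h_{1!}L\rangle$ is free.
\end{lem}

\begin{proof}
By base change, the pullback of $h_{1!}L$ is a $!$-direct image from $V\times_\CY BC$. As $C\to\pi_1(\CY,y)$ is injective, this stack is $\BF_\ell$-safe.
So its cohomology is bounded, and $u$ is nilpotent on it.
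\end{proof}

\begin{prop}\label{p:mod l}
Let $\CT$ be either $\CY$ or a scheme, and let $K$ be a $\BZ[1/e]$-sheaf on $\CY\times\CT$. Then $K\otimes\BC$ is relatively compact
if and only if $K\otimes\BF_\ell$ is free for all large $\ell$.
\end{prop}

\begin{proof}
If $K\otimes\BC$ is relatively compact, then by \eqref{e:rel comp} some map $K\to K^{(r)}$ is torsion. It vanishes modulo all large $\ell$, and Lemma \ref{l:free} applies.

\medskip

Conversely, we must show that $\theta$ is nilpotent on $K\otimes\BQ$. By Lemma \ref{l:nilp} we may work on the residual gerbe at a point $(y,t)$, that is,
on the classifying space of $G=\pi_1(\CY,y)\times\pi_1(\CT,t)$. Let $\BT=\BT_1\times\BT_2$ be a maximal compact torus in this product.
The space $G/\BT$ has the homotopy type of a compact manifold with non-zero Euler characteristic. By the transfer, restriction to $B\BT$ is faithful over $\BQ$.
So we may work on $B\BT$. There the cohomology sheaves of $K$ are constant, and $M:=H^*(B\BT,K)$ is a finitely generated module over
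$R:=H^*(B\BT,\BZ[1/e])$, the symmetric algebra on the characters of $\BT$.

\medskip

We claim that every character $v$ of $\BT_1$ acts nilpotently on $M\otimes\BQ$. Otherwise $\on{Supp}(M)\cap\{v\ne0\}$ has a point over a number field,
and hence an $\BF_\ell$-point $\xi$ for infinitely many $\ell$. We view $\xi$ as an element of order $\ell$ in $\BT$. It generates a subgroup $C$ that maps non-trivially to $\BT_1$.

Let $\chi_1,\dots,\chi_m$ be a basis of the lattice of characters trivial on $C$. The map $BC\to B\BT$ is the fiber product of the circle bundles
with Euler classes $\chi_i$. So, up to a shift, $R\Gamma(BC,K\otimes\BF_\ell)$ is obtained from $R\Gamma(B\BT,K)$ by taking successively the cones of
$\ell,\chi_1,\dots,\chi_m$. All these elements of $R$ vanish at $\xi$. By Nakayama's lemma, $\xi$ stays in the support of the cohomology at each step.
Since $\xi\ne0$, the graded module $H^*(BC,K\otimes\BF_\ell)$ is unbounded. This contradicts freeness, and proves the claim.

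\medskip

As $K\otimes\BQ\in\langle\BQ_{B\BT}\rangle$, each such $v$ is a nilpotent endomorphism of $K\otimes\BQ$. Taking the cones of a basis of these
characters, we obtain $K\otimes\BQ\in\langle q_*q^*(K\otimes\BQ)\rangle$, where $q:B\BT_2\to B\BT$.
Finally $q^*\theta=0$, because $y$ lifts to $V$. So $\theta$ is nilpotent on $K\otimes\BQ$, by the projection formula.
\end{proof}

\ssec{Proof of Theorem \ref{t:main}(a)}

Compact objects are coherent by Sect.~\ref{sss:moderate}. In view of Theorems \ref{t:cat} and \ref{t:hol} and Proposition \ref{p:mod l},
it suffices to prove the next proposition. Write $J=J_\ell$ and $g=J\circ h:V\to\CY_\ell$, take $\Lambda=\BF_\ell$, and set
$$\Psi_\ell:=(\id\times g)_*(J\times\id)_!\,\delta_!\Lambda_V,$$
a sheaf on $\CY_\ell\times\CY_\ell$.

\begin{prop}
For $\ell\nmid e$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\Psi\otimes\BF_\ell$ is free;
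\item[(ii)] $\Psi_\ell$ has zero stalks outside $\CY\times\CY_\ell$;
\item[(iii)] $J$ is $\ell$-co-truncative.
\end{enumerate}
\end{prop}

\begin{proof}
(i)$\Leftrightarrow$(ii). Let $C$ act trivially on all stacks and sheaves. Then $\iota^*$ is pullback along the evaluation map
$\ev:\CX_\ell\times BC\to\CX$, and $h_2^C=\id\times g$.

The sheaf $K=\delta_!\Lambda_V$ has the form $h_{1!}L$, so it is free. Over the open substack
$\CY\times V\subset\CY_\ell\times V$, the sheaf $\ev^*K$ is $K$ with the trivial action. So the map $(J\times\id)_!K\to\ev^*K$ has negligible cone.
By Proposition \ref{p:Smith}, both arrows in
$$\ev^*(\Psi\otimes\BF_\ell)\longrightarrow(\id\times g)_*\ev^*K\longleftarrow\Psi_\ell$$
have negligible cones. The action on $\Psi_\ell$ is trivial, so its stalk is perfect exactly when it vanishes.

\medskip

(iii)$\Rightarrow$(ii). Pull back along an atlas $S'\to\CY_\ell$ in the second variable, and choose a smooth hypercover $S_\bullet$ of $V\times_{\CY_\ell}S'$
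by schemes. This presents $\Psi_\ell$ as a uniformly bounded below totalization of complexes as in Definition \ref{d:cotrunc}.

\medskip

(ii)$\Rightarrow$(iii). The sheaf $\Phi_\ell:=\BD\Psi_\ell$ is $(\id\times g)_!(\id\times g)^!\Delta_*\omega_{\CY_\ell}$.
The map $g$ is smooth and $\Lambda$-safe by Lemma \ref{l:fixed}. The proof of Lemma \ref{l:section} did not use the surjectivity of $h$,
so it applies to $g$, $\Phi_\ell$ and $\BF_\ell$-sheaves.

Let $f$ and $F$ be as in Definition \ref{d:cotrunc}, and suppose first that $F=h_{1!}L$. Then
$$M:=(\id\times f)_*(J\times\id)_!F\simeq(\id\times f)_*(g\times\id)_!L,$$
so $\epsilon_M:\Phi_\ell\star M\to M$ has a section. Let $i$ be the closed embedding of $(\CY_\ell-\CY)\times S'$. By (ii), the $!$-restriction of
$\Phi_\ell$ to $(\CY_\ell-\CY)\times\CY_\ell$ vanishes, so $\Phi_\ell\star i_*i^*M=0$. By the naturality of $\epsilon$, the unit $M\to i_*i^*M$ is zero.
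Hence $i^*M=0$.

For a general $F$, we have thus proved the required vanishing for the fiber of $F\to F^{(r)}$. The sheaves $F^{(r)}$ become arbitrarily connective, and
$i^*(\id\times f)_*(J\times\id)_!$ has finite amplitude. So the vanishing holds for $F$.
\end{proof}

\ssec{Proof of Theorem \ref{t:main}(b)}

Suppose that $J_\ell$ is closed for all large $\ell$. It is then $\ell$-co-truncative, so $\Dmod(\CY)$ is compactly generated.
By Proposition \ref{p:Smith} for $\delta$, the sheaf $\ev^*(Q\otimes\BF_\ell)$ agrees up to a negligible sheaf with $(g,\id)_*\omega_V$.
The latter is supported on the closed substack $\CY\times V$. So $Q\otimes\BF_\ell$ is free, and we conclude by Propositions \ref{p:mod l} and \ref{p:Verdier}.

\medskip

Conversely, suppose that $\BD$ preserves compact objects. Then $h_*k_V=\BD h_!\omega_V$ is compact, so $h_*\BF_\ell$ is free for large $\ell$.
By Proposition \ref{p:Smith} for $h$, the sheaf $g_*\BF_\ell$ has zero stalks outside $\CY$. But its stalk is non-zero at every point of the closure of $\CY$ in $\CY_\ell$.
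Hence $\CY$ is closed. \qed

\section{Examples}\label{s:ex}

We prove Corollary \ref{c:main}. By Sect.~\ref{sss:field} we may assume that $k=\BC$.

\ssec{Moduli of objects}

\sssec{}
By \cite[Sect. 3]{TV}, $\CM$ is a union of open substacks of finite type, and $\pi_i(\CM,E)=\on{Ext}^{1-i}(E,E)$ for $i\ge2$. So $\CY\subset\CM$ has safe diagonal.

An object with an action of $C$ is the same as a collection of $\ell$ objects, its isotypic components. Hence
$$\CY_\ell=\{(E_0,\dots,E_{\ell-1})\mid E_0\oplus\dots\oplus E_{\ell-1}\in\CY\}\subset\CM\times\CM^{\ell-1},$$
and $\CY$ is the locus $E_1=\dots=E_{\ell-1}=0$. The zero object defines an open embedding $j:\on{pt}\to\CM^{\ell-1}$.
Choose quasi-compact open substacks $\CX_1\subset\CM$ and $\CX_2\subset\CM^{\ell-1}$ with $0\in\CX_2$ and $\CY_\ell\subset\CX_1\times\CX_2$.

\sssec{}
The embedding $\id\times j:\CX_1\to\CX_1\times\CX_2$ is $\ell$-co-truncative. Indeed, by the K\"unneth formula, the complex in Definition \ref{d:cotrunc} is
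$((\id\times f)_*F)\boxtimes j_!\BF_\ell$.

Being $\ell$-co-truncative is preserved under intersection with a locally closed substack. To see this, extend $F$ by zero, and use that $(\id\times f)_*$ commutes
with open restriction and with closed direct image. So $J_\ell$ is $\ell$-co-truncative, which proves Corollary \ref{c:main}(a).

\sssec{}
The two criteria of Theorem \ref{t:main} differ in this example. Let $\CY\subset\CM$ be open and contain an object $E\oplus E[1]$ with $E\ne0$.
The cones of $t\cdot\id_E$, with $C$ acting by a non-trivial character, show that $J_\ell$ is not closed.
So $\Dmod(\CY)$ is compactly generated, but Verdier duality does not preserve its compact objects.

\ssec{A counterexample}

\sssec{}
Let $\CY$ be as in Corollary \ref{c:main}(b). The stack $\BA^1/\BG_m^2$ of two-term complexes of line bundles is smooth over the stack of perfect complexes.
Trivializing the determinant, we obtain a smooth surjection
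$$\BA^1\times B\BG_m\to\CY,\qquad(t,L)\mapsto[L\overset{t}\to L].$$
So $\CY$ is smooth. The acyclic complexes form an open subscheme $U\subset\CY$, which $t$ identifies with $\BA^1-0$.
The one remaining point has $\pi_1=\BG_m$ and $\pi_2=\BG_a$. In particular, the diagonal is safe.

\sssec{}
An embedding $C\subset\BG_m$ gives a map $c:\BA^1\to\CY_\ell$, which is smooth by Lemma \ref{l:fixed}(b). It sends $\BA^1-0$ isomorphically
onto $U$, while $c(0)\notin\CY$.

Let $f:U\to\BA^1$ be the inclusion. Let $F$ be the constant sheaf on the diagonal of $U\times U$, extended by zero to $\CY\times U$.
By smooth base change, the pullback of $(\id\times f)_*(J_\ell\times\id)_!F$ along $c\times\id$ is the $*$-direct image to $\BA^2$ of the constant sheaf on
$\{(t,t)\mid t\ne0\}$. Its stalk at the origin is non-zero. So $J_\ell$ is not $\ell$-co-truncative for any $\ell$, and
Corollary \ref{c:main}(b) follows from Theorems \ref{t:main} and \ref{t:cat}.

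\ssec{The case of $1$-stacks}

We show that $J_\ell$ is closed for large $\ell$. Let $G\to V$ be the pullback of the inertia stack of $\CY$.
It suffices to show that the points of the closure $Z\subset G$ of the unit section have bounded order. This is obvious if the diagonal of $\CY$ is separated.

\medskip

In general, every point of $Z$ is the image of the special value $\gamma_0$ of some $\gamma\in G(A)$, where $A$ is a discrete valuation ring over $V$ and $\gamma$ is generically trivial.
The closure of the generic unit in $G_A$ is flat and of finite type over $A$, and its generic fiber is a point. So its special fiber is finite.
This fiber contains all the powers of $\gamma_0$, which therefore has finite order.
Thus $Z$ is covered by the constructible sets $\{\gamma^m=1\}$, $m\ge1$. By the compactness of the constructible topology, finitely many of them suffice.
This proves Corollary \ref{c:main}(c).

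\end{document}
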